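\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\cc}{\mathcal}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HoC}{\mathcal{H}o(\mathcal{C})}
\newcommand{\Cat}{\mathbf{Cat}_\infty}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\M}[1]{\textbf{M1}$_{#1}$}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

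\title{Model bicategories and their homotopy $(\infty,2)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Descotte, Dubuc and Szyld proved that the 2-cells in the localization of a model bicategory $\C$ are composites of homotopies. We determine the relations between these homotopies, in all dimensions. If chains of $k$ composable 2-cells can be lifted, then the colimit of $\C(X^\bullet,Y)$ over a cosimplicial resolution maps by a $k$-connected functor to the hom $\infty$-category of the $(\infty,2)$-categorical localization. This bound is optimal for every $k$. The case $k=1$ is their theorem, and the case $k=2$ presents the homotopy bicategory by generators and relations. When $\C$ has tensors or cotensors with the arrow category, their axioms already give $k=\infty$. As an application, we show that every presentable $(\infty,2)$-category is the localization of a combinatorial model bicategory whose hom-categories are posets.
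\end{abstract}

\section{Introduction}

A model category determines its localization in increasing degrees of detail. Quillen \cite{Q} described the arrows by means of cylinders. Dwyer and Kan \cite{DK1} described the whole mapping spaces by means of cosimplicial resolutions, and Mazel-Gee \cite{MG} extended their formula to model $(\infty,1)$-categories. Finally, the localizations of combinatorial model categories are exactly the presentable $\infty$-categories \cite{Du}, \cite[A.3.7.6]{HTT}.

For bicategories with non-invertible 2-cells, the first of these steps was taken by Descotte, Dubuc and Szyld \cite{DDS}. They define model bicategories and prove that the localization is a bicategory $\HoC$ with the objects and arrows of the fibrant-cofibrant part of $\C$, whose 2-cells are classes of sequences of homotopies. This gives generators for the 2-cells but no list of relations, because two sequences are identified when every pseudofunctor inverting the weak equivalences identifies them \cite{DDS0}. The same is true of the later treatment of model categories by Dubuc and Girabel \cite{DG}. The introduction of \cite{DDS} also asks whether model bicategories stand to $(\infty,2)$-categories as model categories stand to $(\infty,1)$-categories.

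\smallskip

{\em In this article we compute the $(\infty,2)$-categorical localization from resolutions, find the exact range in which the computation is valid, and show that every presentable $(\infty,2)$-category is the localization of a model bicategory.}

\smallskip

The range depends on the lifting axiom. Write \M{k} for the requirement that every chain of $k$ composable morphisms between lifting problems has a chain of solutions (Definition \ref{def:model}). The lifting axiom of \cite{De,Ba} is \M{0}, and that of \cite{DDS} is \M{1}. Our arguments apply equally when $\C$ is itself an $(\infty,2)$-category. For $X$ cofibrant with a cosimplicial resolution $X^\bullet$, and $Y$ fibrant, there is a comparison functor
\begin{equation}\label{eq:theta}
\theta:\ \colim_{[n]\in\Delta^{op}}\C(X^n,Y)\longrightarrow \C[\W^{-1}](X,Y).
\end{equation}
Here the colimit is taken in $\infty$-categories, and the localization in $(\infty,2)$-categories. Call a functor \emph{$k$-connected} if it is essentially surjective and $(k-1)$-connected on mapping spaces. We prove the following.

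\medskip

\noindent{\bf A.} \emph{Under \M{k}, the functor $\theta$ is $k$-connected} (Theorem \ref{thm:main}). For $k=1$ this says that $\theta$ is essentially surjective and full, which recovers the localization theorem of \cite{DDS}. For $k=2$ it says that two explicit families of relations between homotopies generate all the others (Corollary \ref{cor:presentation}).

\medskip

\noindent{\bf B.} \emph{If a model bicategory in the sense of \cite{DDS} has tensors or cotensors with the arrow category, then $\theta$ is an equivalence} (Corollary \ref{cor:tensors}). This covers the model bicategories with finite weighted bilimits, and also those satisfying the additional axioms used in \cite{DDS} to compose homotopies.

\medskip

\noindent{\bf C.} \emph{For every finite $k$ there is an example satisfying \M{k} in which $\theta$ is not $(k+1)$-connected} (Theorem \ref{thm:sharp}). Thus the hypothesis in {\bf B} cannot be dropped: for a general model bicategory, \eqref{eq:theta} need not be an equivalence even on homotopy categories. The example with $k=0$ shows that the theorem of \cite{DDS} fails under \M{0}.

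\medskip

\noindent{\bf D.} \emph{An $(\infty,2)$-category is presentable if and only if it is the localization of a combinatorial model bicategory which is enriched in posets and satisfies a Rezk condition} (Theorem \ref{thm:presentable}). The Rezk condition cannot be omitted. It follows that every small $(\infty,2)$-category is a localization of a category enriched in posets.

\medskip

The proof of {\bf A} starts from a known principle: a homotopically constant colimit of representables which inverts the weak equivalences is a representable of the localization. For $\infty$-categories this is due to Cisinski \cite[7.2.8]{Ci} and to Arakawa, Carranza and Kapulkin \cite[Theorem 2.2]{ACK}. Under \M{k} our colimit need not invert the weak equivalences, even between fibrant objects. We therefore factor $\theta$, and show that the middle term inverts them and extends to all objects. Our use of latching objects follows \cite{DK1,MG}. The models in {\bf C} and {\bf D} are built with the orbit method of \cite{DK2}. A precursor of {\bf D} is Horel's presentation of the $(\infty,1)$-category of $\infty$-categories by internal categories in simplicial sets \cite{Ho}.

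\subsection*{Organization}

Section \ref{sec:prelim} collects the higher category theory that we use, and Section \ref{sec:model} states the axioms. Sections \ref{sec:res} and \ref{sec:repl} treat resolutions and fibrant replacement. We prove {\bf A} and {\bf B} in Section \ref{sec:loc}, {\bf C} in Section \ref{sec:sharp}, and {\bf D} in Section \ref{sec:pres}. Appendix \ref{sec:app} contains two general lemmas needed to construct the examples.

\section{Preliminaries}\label{sec:prelim}

\begin{para}{\bf Notation.}
We write $\Cat$ for the $\infty$-categories, $\Map$ for mapping spaces, and $[n]$ for the poset $0<\dots<n$. An $(\infty,2)$-category $\C$ is an $\infty$-category enriched in $\Cat$. It has hom $\infty$-categories $\C(X,Y)$, and an underlying $\infty$-category $\C_0$ obtained by discarding the non-invertible 2-cells. Bicategories are the case in which every $\C(X,Y)$ is an ordinary category, and functors between them are pseudofunctors.

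A limit or colimit in $\C_0$ is \emph{conical} if its universal property holds for the hom $\infty$-categories. Tensors $K\otimes X$ and cotensors $Y^K$ are defined by
\[\C(K\otimes X,Y)\simeq\C(X,Y)^K\simeq\C(X,Y^K).\]
We enlarge the universe whenever a large $(\infty,2)$-category has to be regarded as small. Since $\Delta$ is weakly contractible, a simplicial or cosimplicial diagram of equivalences has its term of degree $0$ as both limit and colimit.
\end{para}

\begin{para}\label{par:yoneda}{\bf Functors into $\Cat$.}
We use the following standard facts; see \cite{Hi,He,AHM}. For small $\cc A$, the $(\infty,2)$-category $\Fun(\cc A,\Cat)$ has a presentable underlying $\infty$-category. Its limits, colimits, tensors, cotensors and equivalences are pointwise. We denote its hom $\infty$-categories by $\Nat$. The Yoneda lemma gives $\Nat(\cc A(X,-),T)\simeq T(X)$.

If $j:\cc A\to\C$ is fully faithful, the restriction $j^*$ has a right adjoint $j_*$, with
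\[j_*T(Y)=\Nat(j^*\C(Y,-),T),\qquad j^*j_*T\simeq T.\]
\end{para}

\begin{para}\label{par:loc}{\bf Localization.}
Let $\W$ be a class of arrows of $\C$. A functor out of $\C$ is \emph{homotopical} if it sends $\W$ to equivalences. The localization $q:\C\to\LL=\C[\W^{-1}]$ is the pushout of $\coprod_\W[1]\to\coprod_\W[0]$ along $\coprod_\W[1]\to\C$. It is essentially surjective, and it identifies $\Fun(\LL,\D)$ with the full sub-$(\infty,2)$-category of homotopical functors in $\Fun(\C,\D)$. We omit $q$ on objects.

Put $H_X=\LL(X,q-):\C\to\Cat$. By the Yoneda lemma for $\LL$, evaluation at the identity is an equivalence
\begin{equation}\label{eq:H}
\Nat(H_X,T)\simeq T(X)\qquad\text{for every homotopical }T.
\end{equation}

If all 2-cells of $\C$ are invertible, $\LL$ is the usual $\infty$-categorical localization. If $\C$ is a bicategory, its bicategorical localization is $\mathrm h\LL$, obtained by replacing each $\LL(X,Y)$ by its homotopy category. Indeed, this operation is left adjoint to the inclusion of bicategories.
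\end{para}

\begin{para}\label{par:conn}{\bf Connected functors.}
A map of spaces is \emph{$n$-connected} if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$, at all base points. Every map is $(-1)$-connected. For $0\le k<\infty$, let $\cc E_k$ be the class of \emph{$k$-connected} functors: the essentially surjective ones which are $(k-1)$-connected on mapping spaces. Let $\cc M_k$ be the class of functors which are $(k-2)$-truncated on mapping spaces. Let $\cc E_\infty$ consist of the equivalences, and $\cc M_\infty$ of all functors.

The pair $(\cc E_k,\cc M_k)$ is a factorization system on $\Cat$, generated by a set, and $\cc E_k$ is closed under finite products \cite[Theorem 5.3.7]{LMRSW}. In that reference the two classes are called $(k-1)$-surjective and $(k-1)$-faithful. As in any factorization system \cite[5.2.8.6]{HTT}, both classes are closed under composition and retracts, and their intersection consists of the equivalences. Moreover
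\[f,\,gf\in\cc E_k\ \Rightarrow\ g\in\cc E_k,\qquad\qquad g,\,gf\in\cc M_k\ \Rightarrow\ f\in\cc M_k.\]
\end{para}

\begin{lemma}\label{lem:pointwise}
The transformations which are pointwise in $\cc E_k$ and those which are pointwise in $\cc M_k$ form a factorization system on $\Fun(\cc A,\Cat)_0$. If $P\to P'$ is in the first class and $T\to T'$ is in the second, then
\[\Nat(P',T)\simeq\Nat(P,T)\times_{\Nat(P,T')}\Nat(P',T').\]
\end{lemma}

\begin{proof}
Consider the factorization system generated by the maps $\cc A(X,-)\times s$, with $s$ a generator of $\cc E_k$ \cite[5.5.5.7]{HTT}. By Yoneda, its right class consists of the maps pointwise in $\cc M_k$. The maps pointwise in $\cc E_k$ form a saturated class containing the generators, so they contain the left class. Conversely, if we factor a map which is pointwise in $\cc E_k$, its second factor is pointwise in $\cc E_k\cap\cc M_k$, and hence is an equivalence. The displayed formula follows from orthogonality to the maps $[m]\times P\to[m]\times P'$ for all $m$.
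\end{proof}

\begin{para}\label{par:nerve}{\bf Simplicial spaces.}
The nerve $NE=\Map([\bullet],E)$ embeds $\Cat$ fully faithfully in simplicial spaces. Its left adjoint $c$ preserves finite products, and sends a simplicial set to the $\infty$-category that it presents \cite{Re,JT}. Every object of $cS$ comes from a point of $S_0$.

For $n\ge1$ put $\partial[n]=c(\partial\Delta^n)$. The functor $\partial[n]\to[n]$ is bijective on objects, and is an equivalence on all mapping spaces except the one from $0$ to $n$. That space is the boundary of an $(n-1)$-cube, so it is $S^{n-2}$, where $S^{-1}=\emptyset$. This is the usual computation of $\mathfrak C[\partial\Delta^n]$, for the rigidification functor $\mathfrak C$ of \cite[\S1.1.5]{HTT}. In particular, $\partial[n]\to[n]$ is $k$-connected for $n>k$.
\end{para}

\begin{definition}
Let $0\le k\le\infty$. A functor $U\to V$ \emph{lifts $k$-chains} if $\Map([m],U)\to\Map([m],V)$ is surjective on $\pi_0$ for every finite $m\le k$.
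\end{definition}

For finite $k$ it is enough to check $m=k$, since the smaller ordinals are retracts of $[k]$.

\begin{lemma}\label{lem:real}
Let $U_\bullet\to V_\bullet$ be a map of simplicial objects of $\Cat$. Suppose that the relative matching functors $U_n\to V_n\times_{M_nV}M_nU$ lift $k$-chains for all $n\ge0$. Then:
\begin{enumerate}
\item the map of simplicial spaces $\colim_nNU_n\to\colim_nNV_n$ is an equivalence in degrees $\le k$;
\item the functor $\colim_nU_n\to\colim_nV_n$ is $k$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Fix $m\le k$. Represent $\Map([m],U_\bullet)\to\Map([m],V_\bullet)$ by a Reedy fibration $u\to v$ between Reedy fibrant bisimplicial sets. Its relative matching maps are Kan fibrations which are surjective on $\pi_0$, so they are surjective in every degree $r$. Hence each $u_{\bullet,r}\to v_{\bullet,r}$ is a trivial Kan fibration, and the map of diagonals is a weak equivalence.

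2. By 1, it suffices to show that $c$ sends to $\cc E_k$ any map $S\to S'$ which is an equivalence in degrees $\le k$. We may assume that $k$ is finite. Factor the map as $S\to S''\to S'$ in the factorization system generated by the maps $\partial\Delta^n\to\Delta^n$ with $n>k$. The generators are equivalences in degrees $\le k$, and $c$ sends them to $\cc E_k$. Both properties define saturated classes, so $S\to S''$ has both. Thus $S''\to S'$ is an equivalence in degrees $\le k$. Its relative matching maps in degrees $>k$ are equivalences, by orthogonality. By induction on the degree, it is an equivalence.
\end{proof}

\section{Model $(\infty,2)$-categories}\label{sec:model}

Two arrows $i:A\to X$ and $p:Y\to B$ of $\C$ determine a functor
\[h(i,p):\C(X,Y)\longrightarrow\C(A,Y)\times_{\C(A,B)}\C(X,B),\]
whose target is the $\infty$-category of lifting problems from $i$ to $p$.

\begin{definition}\label{def:model}
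Let $0\le k\le\infty$. A \emph{model $(\infty,2)$-category of level $k$} is an $(\infty,2)$-category $\C$ with classes of fibrations, cofibrations and weak equivalences. Each class contains the equivalences and is invariant under invertible 2-cells. A fibration or cofibration is called \emph{trivial} if it is a weak equivalence. We require:

\smallskip
\noindent{\bf M0.} Terminal and initial objects, pullbacks and pushouts exist and are conical.

\noindent\M{k}{\bf.} If $i$ is a cofibration, $p$ is a fibration, and one of them is trivial, then $h(i,p)$ lifts $k$-chains.

\noindent{\bf M2.} Every arrow factors as a cofibration followed by a trivial fibration, and as a trivial cofibration followed by a fibration.

\noindent{\bf M3.} Fibrations are stable under composition and pullback, and cofibrations under composition and pushout.

\noindent{\bf M4.} Trivial fibrations are stable under pullback, and trivial cofibrations under pushout.

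\noindent{\bf M5.} The class $\W$ of weak equivalences has the two-out-of-three property.
\end{definition}

The axioms are self-dual. By {\bf M0}, all finite limits and colimits exist and are conical. We write $\C_f$ and $\C_{fc}$ for the full sub-$(\infty,2)$-categories of fibrant and of fibrant-cofibrant objects.

\begin{remark}
For a bicategory, \M{1} says that $h(i,p)$ is essentially surjective on arrow categories. This is the lifting property of \cite[\S3]{DDS}. Thus \emph{the model bicategories of \cite{DDS} are exactly the bicategories of level $1$}, and we use the term in that sense. Their weaker axiom {\bf M1s} is \M{0}. If all 2-cells are invertible, \M{0} implies \M{\infty}. In particular, $\C_0$ always has level $\infty$.
\end{remark}

Let $\square$ be the full subcategory of the category $\Pos$ of posets on the finite products $[n_1]\times\dots\times[n_r]$.

\begin{proposition}\label{prop:tensors}
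Suppose that $\C$ has level $1$ and has tensors with $[1]$, or cotensors with $[1]$. Then $h(i,p)^K$ is essentially surjective for all $K\in\square$ and all $i,p$ as in \M{1}. In particular, $\C$ has level $\infty$.
\end{proposition}

\begin{proof}
By duality we may assume that there are tensors. Let $(\cc I,\cc P)$ be either the pair (cofibrations, trivial fibrations) or the pair (trivial cofibrations, fibrations). For $i\in\cc I$ and $p\in\cc P$, the functor $h([1]\otimes i,p)\simeq h(i,p)^{[1]}$ is essentially surjective. Factor $[1]\otimes i\simeq p'i'$ with $i'\in\cc I$ and $p'\in\cc P$. Lifting $[1]\otimes i$ against $p'$ exhibits it as a retract of $i'$.

Consequently $h(i,p)^{[1]^{n+1}}$ is a retract of $h(i',p)^{[1]^n}$. By induction on $n$, for all $i$ simultaneously, the claim holds for the cubes $[1]^n$. Now $[n]$ is a retract of $[1]^n$, the retraction being the sum of the coordinates. So every $K\in\square$ is a retract of a cube.
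\end{proof}

We also record K.~Brown's lemma in this setting.

\begin{lemma}\label{lem:brown}
A functor on $\C_f$ which inverts the trivial fibrations is homotopical.
\end{lemma}

\begin{proof}
Given a weak equivalence $w:Y\to Y'$ in $\C_f$, factor $(id,w)$ as a weak equivalence $i:Y\to Z$ followed by a fibration $(p,p'):Z\to Y\times Y'$. By {\bf M3} and {\bf M5}, the object $Z$ is fibrant and $p,p'$ are trivial fibrations. The functor inverts $i$ because $pi\simeq id$, and so it inverts $w\simeq p'i$.
\end{proof}

\section{The $\infty$-category of homotopies}\label{sec:res}

In this section and the next, $\C$ is a model $(\infty,2)$-category of level $k$.

\begin{definition}
A \emph{resolution} of a cofibration $i:A\to X$ is a cosimplicial object $X^\bullet$ of $(\C_0)_{A/}$ with $X^0=X$, whose structure maps are weak equivalences and whose latching maps $\ell^n:L^n\to X^n$ are cofibrations. The latching objects are formed under $A$, so that $\ell^0=i$. A resolution of a cofibrant object $X$ is a resolution of $0\to X$.
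\end{definition}

\begin{lemma}\label{lem:res}
Every cofibration $i:A\to X$ has a resolution in which the codegeneracies $X^n\to X$ are trivial fibrations. In any resolution, the arrows $A\to X^n$ are cofibrations. If $i$ is trivial, so are all the $\ell^n$.
\end{lemma}

\begin{proof}
We use the inductive construction of Reedy diagrams \cite[\S A.2.9]{HTT}, as in \cite[\S1]{MG}. Let $n\ge1$, and suppose the terms of degree $<n$ constructed. Define $X^n$ by factoring the map $L^n\to M^n$, from the latching object to the matching object, as a cofibration followed by a trivial fibration.

The object $M^n$ is the limit of the $X^m$ over the surjections $[n]\to[m]$ with $m<n$. Adding these surjections in order of increasing $m$ expresses $M^n\to X^0$ as a finite composite of pullbacks of the maps $X^m\to M^m$, for $0<m<n$. Hence $X^n\to X^0$ is a trivial fibration. All the structure maps lie over $X^0$, so they are weak equivalences.

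In any resolution, adding the proper faces of $[n]$ in order of increasing dimension expresses $A\to L^n$ as a finite composite of pushouts of the $\ell^m$ with $m<n$. So $A\to X^n$ is a cofibration. Suppose that $i$ is trivial. Then $A\to X^n$ is a weak equivalence, and by induction so is $A\to L^n$. Therefore $\ell^n$ is trivial.
\end{proof}

Fix a cofibrant object $X$ and a resolution $X^\bullet$. We define
\[F_X=\colim_{[n]\in\Delta^{op}}\C(X^n,-):\C\longrightarrow\Cat.\]
The comparison \eqref{eq:theta} is the transformation
\[\theta:\ F_X\xrightarrow{\ q\ }\colim_nH_{X^n}\xleftarrow{\ \simeq\ }H_X.\]

\begin{lemma}\label{lem:initial}
For every homotopical $T:\C\to\Cat$, the functor $\theta^*:\Nat(H_X,T)\to\Nat(F_X,T)$ is an equivalence. In particular, $H_X$ is initial among the homotopical functors under $F_X$.
\end{lemma}

\begin{proof}
We have $\Nat(F_X,T)\simeq\lim_nT(X^n)\simeq T(X)$, by evaluation at $id_X$. Since $\theta$ preserves this object, the claim follows from \eqref{eq:H}.
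\end{proof}

The next proposition is the only step of the main proof which lifts non-invertible 2-cells.

\begin{proposition}\label{prop:key}\leavevmode
\begin{enumerate}
\item For a trivial fibration $p:Y\to Y'$, the map $\C(X^\bullet,Y)\to\C(X^\bullet,Y')$ satisfies the hypothesis of Lemma \ref{lem:real}. In particular, $F_X(p)$ is $k$-connected.
\item Let $B^\bullet$ be a resolution of a trivial cofibration $A\to B$, and let $Z$ be fibrant. Then $\colim_n\C(B^n,Z)\to\C(A,Z)$ is $k$-connected.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Finite colimits are conical, so the $n$th matching object of $\C(X^\bullet,Y)$ is $\C(L^n,Y)$. The relative matching functor is therefore $h(\ell^n,p)$, which lifts $k$-chains.

2. Consider the map from $\C(B^\bullet,Z)$ to the constant simplicial object $\C(A,Z)$. Its relative matching objects are the matching objects of $\C(B^\bullet,Z)$ formed over $\C(A,Z)$. These are the $\C(L^n,Z)$, with $L^n$ formed under $A$. The relative matching functor is thus $h(\ell^n,Z\to1)$. It lifts $k$-chains because $\ell^n$ is a trivial cofibration. Apply Lemma \ref{lem:real}.
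\end{proof}

\section{Replacement for model $(\infty,2)$-categories}\label{sec:repl}

The factorizations are not assumed to be functorial, so we cannot extend a functor from $\C_f$ to $\C$ by composing with a fibrant replacement. We use instead a relative Kan extension along the inclusion $j:\C_f\to\C$.

\begin{proposition}\label{prop:extend}
Let $H:\C\to\Cat$ and $E:\C_f\to\Cat$ be homotopical, and let $m:E\to j^*H$ be pointwise in $\cc M_k$. Then the functor
\[G=j_*E\times_{j_*j^*H}H\]
is homotopical, and the projection $G\to H$ restricts to $m$ on $\C_f$.
\end{proposition}

\begin{proof}
The second assertion follows from $j^*j_*\simeq id$. In particular, $G$ inverts the weak equivalences between fibrant objects.

Let $i:A\to B$ be a trivial cofibration with $B$ fibrant. By Lemma \ref{lem:res}, it has a resolution $B^\bullet$ with fibrant terms. Consider the transformations
\[\C_f(B,-)\longrightarrow P=\colim_n\C_f(B^n,-)\xrightarrow{\ \varepsilon\ }j^*\C(A,-),\]
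whose composite is precomposition with $i$. If $T$ is homotopical on $\C_f$, then $\Nat(P,T)\simeq\lim_nT(B^n)\simeq T(B)$. So $\Nat(\varepsilon,T)$ is identified with $j_*T(i)$, naturally in $T$.

By Proposition \ref{prop:key}, $\varepsilon$ is pointwise in $\cc E_k$. Lemma \ref{lem:pointwise}, applied to $\varepsilon$ and $m$, shows that the square
\[
\xymatrix{j_*E(A)\ar[r]\ar[d]&j_*E(B)\ar[d]\\ j_*j^*H(A)\ar[r]&j_*j^*H(B)}
\]
is a pullback. Hence $G(A)\simeq j_*E(B)\times_{j_*j^*H(B)}H(A)$. Thus $G(i)$ is a pullback of the equivalence $H(i)$, and so is an equivalence.

Now let $w:A\to A'$ be any weak equivalence. Choose trivial cofibrations $i:A\to B$ and $i':A'\to B'$ with $B$ and $B'$ fibrant. By lifting, there is $w':B\to B'$ with $w'i\simeq i'w$, and it is a weak equivalence. Since $G$ inverts $i$, $i'$ and $w'$, it inverts $w$.
\end{proof}

\section{The localization theorem}\label{sec:loc}

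\begin{theorem}\label{thm:main}
Let $\C$ be a model $(\infty,2)$-category of level $k$, where $0\le k\le\infty$. Let $X$ be cofibrant, let $X^\bullet$ be any resolution of $X$, and let $Y$ be fibrant. Then
\[\theta_Y:\ \colim_{[n]\in\Delta^{op}}\C(X^n,Y)\longrightarrow\C[\W^{-1}](X,Y)\]
is $k$-connected. Dually, the same holds for $\colim_n\C(X,Y_n)$, where $Y_\bullet$ is a resolution of $Y$ in $\C^{op}$.
\end{theorem}

\begin{proof}
Write $F=F_X$ and $H=H_X$. By Lemma \ref{lem:pointwise}, we can factor $j^*\theta$ as
\[j^*F\xrightarrow{\ e\ }E\xrightarrow{\ m\ }j^*H,\]
with $e$ pointwise in $\cc E_k$ and $m$ pointwise in $\cc M_k$.

Let $p:Z\to Z'$ be a trivial fibration in $\C_f$. The composite $E(p)\,e_Z\simeq e_{Z'}F(p)$ is in $\cc E_k$ by Proposition \ref{prop:key}, so $E(p)\in\cc E_k$. The composite $m_{Z'}E(p)\simeq H(p)\,m_Z$ is in $\cc M_k$ because $H(p)$ is an equivalence, so $E(p)\in\cc M_k$. Thus $E(p)$ is an equivalence. By Lemma \ref{lem:brown}, $E$ is homotopical.

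Let $m':G\to H$ be the extension given by Proposition \ref{prop:extend}. The transformation $\theta$ and the transpose $F\to j_*E$ of $e$ define a transformation $e':F\to G$. It restricts to $e$, and $m'e'\simeq\theta$. Both $G$ and $H$ are homotopical. So Lemma \ref{lem:initial} gives a map $s:H\to G$ under $F$, and shows that $m's\simeq id$ under $F$. Hence $\theta$ is a retract of $e'$. At a fibrant object $Y$, this makes $\theta_Y$ a retract of $e_Y\in\cc E_k$.
\end{proof}

\begin{corollary}\label{cor:tensors}
Suppose that $\C$ has level $\infty$; for example, let $\C$ be a model bicategory with tensors or cotensors with $[1]$. Then:
\begin{enumerate}
\item The functor \eqref{eq:theta} is an equivalence. In particular, $\LL$ is locally small if $\C$ is.
\item Let $\cc A\subset\C_{fc}$ be full and contain a resolution of each of its objects. Then $\cc A[\W^{-1}]\to\LL$ is fully faithful. In particular, $\C_{fc}[\W^{-1}]\simeq\LL$.
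\end{enumerate}
\end{corollary}

\begin{proof}
The example is Proposition \ref{prop:tensors}. Item 1 is the theorem for $k=\infty$, together with the fact that every object of $\LL$ is equivalent to a fibrant-cofibrant one.

For 2, take $X\in\cc A$ and a resolution in $\cc A$. By 1, $H_X|_{\cc A}\simeq\colim_n\cc A(X^n,-)$. So this homotopical functor corepresents evaluation at $X$ on the homotopical functors $\cc A\to\Cat$. By \eqref{eq:H}, so does $\cc A[\W^{-1}](X,-)$. The comparison between them preserves $id_X$, and is therefore an equivalence. Lemma \ref{lem:res} allows us to take $\cc A=\C_{fc}$.
\end{proof}

\subsection{Generators and relations for the homotopy bicategory}

Suppose now that $\C$ is a bicategory. Write $d_0,d_1:X\to X^1$ for the arrows given by the vertices of $[1]$, and $e_{01},e_{12},e_{02}:X^1\to X^2$ for those given by the edges of $[2]$. We suppress the invertible 2-cells in the cosimplicial identities. The object $X^1$ is a $q$-cylinder for $X$ in the sense of \cite{DDS}.

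\begin{definition}
Let $\mathbf D(X,Y)$ be the category obtained from $\C(X,Y)$ by adjoining an isomorphism $[u]:ud_0\to ud_1$ for each arrow $u:X^1\to Y$, subject to the following relations.

\smallskip
\noindent{\bf R1.} $[u']\circ(\alpha*d_0)=(\alpha*d_1)\circ[u]$ for every 2-cell $\alpha:u\Rightarrow u'$.

\noindent{\bf R2.} $[te_{12}]\circ[te_{01}]=[te_{02}]$ for every arrow $t:X^2\to Y$.
\end{definition}

\begin{corollary}\label{cor:presentation}
Let $X$ be cofibrant and $Y$ fibrant. The functor $\mathbf D(X,Y)\to\mathrm h\LL(X,Y)$ induced by $\theta$ is essentially surjective and full if $\C$ has level $1$. It is an equivalence if $\C$ has level $2$.
\end{corollary}

\begin{proof}
For an ordinary category $\mathbf E$ we have $\Fun(F_X(Y),\mathbf E)\simeq\lim_n\Fun(\C(X^n,Y),\mathbf E)$. The limit of a cosimplicial diagram of ordinary categories is its category of descent data. Here a descent datum is a functor $\phi:\C(X,Y)\to\mathbf E$ with isomorphisms $\phi(ud_0)\to\phi(ud_1)$ which are natural in $u$ and satisfy the cocycle condition. These two conditions are {\bf R1} and {\bf R2}. So $\mathbf D(X,Y)$ is the homotopy category of $F_X(Y)$, and Theorem \ref{thm:main} applies.
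\end{proof}

\begin{remark}
By the construction of $\theta$, the generator $[u]$ goes to the 2-cell associated in \cite{DDS} with the homotopy $u$. Its inverse is given by the reversed cylinder. At level $1$, then, every arrow of $\mathrm h\LL$ between fibrant-cofibrant objects is isomorphic to an arrow of $\C$, and every 2-cell between arrows of $\C$ is a composite of homotopies. By the universal property, two composites agree exactly when they agree under all homotopical pseudofunctors. This recovers the description $\mathrm h\LL\simeq\HoC$ of \cite{DDS}.
\end{remark}

\begin{remark}
To reduce a sequence of homotopies to a single one, \cite[\S4.1]{DDS} assumes further axioms. They include the existence of lax pushouts, and the condition that a lax pushout of a trivial cofibration is a weak equivalence. The lax pushout of $id_X$ along itself is $[1]\otimes X$, so Corollary \ref{cor:tensors} applies.

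These axioms in fact force \emph{every 2-cell of the localization to be invertible}. They make the projection $r:[1]\otimes X\to X$ a weak equivalence. The universal 2-cell $\lambda$ has $r*\lambda$ invertible, so $q\lambda$ is invertible. Every 2-cell of $\C$ is isomorphic to a whiskering of such a $\lambda$, and we conclude by Corollary \ref{cor:presentation}. Without these axioms there is no bound on the length of the sequences needed; see Proposition \ref{prop:nonpres}.
\end{remark}

\section{Optimality of the localization theorem}\label{sec:sharp}

By an \emph{ordered model category} we mean a closed Quillen model category, enriched in posets, whose limits and colimits are conical. Its only invertible 2-cells are the identities, so it is a bicategory of level $0$.

\begin{theorem}\label{thm:sharp}
For every $0\le k<\infty$ there is a combinatorial ordered model category of level $k$, with fibrant-cofibrant objects $1$ and $Q$, such that $\theta_Q:F_1(Q)\to\LL(1,Q)$ is not $(k+1)$-connected.
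\end{theorem}

For $k\ge1$, Proposition \ref{prop:tensors} shows that an example can have neither tensors nor cotensors with $[1]$. We obtain one by restricting the allowed inequalities between monotone maps.

\begin{para}{\bf Marked posets.}
A \emph{square} in a poset is a monotone map from $[1]\times[1]$. We write it $(a,b;a',b')$, where $a\le b$, $a'\le b'$, $a\le a'$ and $b\le b'$. It is \emph{degenerate} if it has the form $(a,b;a,b)$ or $(a,a;a',a')$. A \emph{marked poset} is a poset with a set of squares, called marked, which contains the degenerate squares and is closed under pasting in both directions. Morphisms are monotone maps preserving marked squares.

The resulting category $\mathbf A$ consists of the models of a universal Horn theory in a finite relational language. So it is locally finitely presentable, and its finite objects are finitely presentable. Its limits are computed componentwise, and its coproducts are disjoint unions.

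For $f,g:X\to Y$, put $f\le g$ if $(fx,fy;gx,gy)$ is a marked square whenever $x\le y$. This enriches $\mathbf A$ in posets, and limits are clearly conical. To see that colimits are conical, let $Y'$ be the set of pairs $a\le a'$ in $Y$. Order it by putting $(a,a')\le(b,b')$ when $(a,b;a',b')$ is marked. Mark a square in $Y'$ when both its projections to $Y$ are marked. Then morphisms $X\to Y'$ are the same as pairs $f\le g:X\to Y$. So the set of such pairs takes colimits in $X$ to limits, as required.

Let $X\boxtimes[k]$ be the poset $X\times[k]$, with the marking generated by the marked squares of the copies $X\times\{i\}$ and by the \emph{rectangles}
\[((x,i),(y,i);(x,i'),(y,i')),\qquad x\le y,\quad i\le i'.\]
Morphisms $X\boxtimes[k]\to Y$ are the same as chains $f_0\le\dots\le f_k:X\to Y$. In particular, $-\boxtimes[k]$ preserves colimits. Define $G_0$ to be the point, and $G_{r+1}=G_r\boxtimes[k]$. Each $G_r$ is finite, and has a least element $\bot$ and a greatest element $\top$.

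Let $P$ be the poset $[k+1]$ with only the degenerate squares marked. These are closed under pasting: either one of the two squares is an identity for that pasting, or both are degenerate in the other direction.
\end{para}

\begin{lemma}\label{lem:nonsurj}
No morphism $G_r\to P$ is surjective.
\end{lemma}

\begin{proof}
This is clear for $r=0$. Let $f:G_r\boxtimes[k]\to P$ be a morphism. It sends rectangles to degenerate squares. Note that if one side of a degenerate square is constant, so is the opposite side.

The largest rectangle shows that $f(\bot,0)=f(\bot,k)$ or $f(\bot,0)=f(\top,0)$. In the first case, the rectangles on $\bot\le x$ and $0\le k$ give $f(x,0)=f(x,k)$ for all $x$. By monotonicity, $f$ then has the same image as $f(-,0):G_r\to P$, and we conclude by induction. In the second case, the rectangles on $\bot\le\top$ and $0\le i$ give $f(\bot,i)=f(\top,i)$ for all $i$. Then $f(x,i)$ depends only on $i$, so $f$ takes at most $k+1$ of the $k+2$ values.
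\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\C$ be the category of simplicial objects of $\mathbf A$, with morphisms ordered degreewise. Give it the model structure of Lemma \ref{lem:orbit} for the objects $G_r$. The degreewise functor $-\boxtimes[k]$ preserves colimits, the generating cofibrations and the generating trivial cofibrations. Hence it preserves cofibrations and trivial cofibrations. A $k$-chain of lifting problems from $i$ to $p$ is a single lifting problem from $i\boxtimes[k]$ to $p$. So $\C$ has level $k$.

The terminal object $1=G_0\cdot\Delta^0$ is fibrant and cofibrant, and $G_0\cdot\Delta^\bullet$ is a resolution of it. Moreover, $\C(G_0\cdot\Delta^n,Y)$ is the underlying poset of $Y_n$. The constant simplicial object $P$ is fibrant, and $F_1(P)=[k+1]$. Choose a trivial fibration $p:Q\to P$ with $Q$ a cell complex. Then $Q$ is fibrant and cofibrant, and each $Q_n$ is a coproduct of objects $G_r$.

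Consider the map of simplicial spaces
\[S=\colim_nNQ_n\longrightarrow N[k+1]=\Delta^{k+1},\]
which $c$ sends to $F_1(p)$. A chain in $Q_n$ lies in a single summand. So by Lemma \ref{lem:nonsurj} the map factors through $\partial\Delta^{k+1}$. By Proposition \ref{prop:key} and Lemma \ref{lem:real}, the map $S\to\partial\Delta^{k+1}$ is an equivalence in degrees $\le k$. As $\partial\Delta^{k+1}$ is built from simplices of dimension $\le k$, this map induces an equivalence on $\Map(\partial\Delta^{k+1},-)$. It therefore has a section. Applying $c$, we obtain functors
\[\partial[k+1]\longrightarrow F_1(Q)\longrightarrow\partial[k+1]\longrightarrow[k+1]=F_1(P),\]
where the first two compose to the identity and the last two compose to $F_1(p)$.

Let $a,b\in F_1(Q)$ be the images of $0$ and $k+1$. The space $\Map(a,b)$ retracts onto $S^{k-1}$. On the other hand, $H_1(p)\,\theta_Q\simeq\theta_PF_1(p)$, and $H_1(p)$ is an equivalence. Hence the map
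\[\Map(a,b)\longrightarrow\Map(\theta a,\theta b)\]
factors through the point $\Map_{[k+1]}(0,k+1)$. If $k=0$, its source is empty and its target is not. If $k\ge1$, it is not injective on $\pi_{k-1}$. In either case it is not $k$-connected.
\end{proof}

\begin{remark}
For $k=1$ we have obtained a model bicategory in which $\mathbf D(1,Q)\to\HoC(1,Q)$ is not faithful.

For $k=0$, the weak equivalences are those of the underlying simplicial sets, and each $Q_n$ is discretely ordered. Represent $a$ and $b$ by arrows $1\to Q$. There is a 2-cell $a\Rightarrow b$ in the localization, but it is not given by any sequence of $w$-homotopies in the sense of \cite{DDS}. Indeed, a $w$-homotopy from $f$ to $g$ here gives equalities $f=ud_0$, $g=ud_1$ and $sd_0=sd_1$, with $s$ a weak equivalence. So $f$ and $g$ lie in the same component of the simplicial set $Q$, whereas $pa\ne pb$. Thus the essential fullness required in the lifting axiom of \cite{DDS} cannot be removed from their theorem.
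\end{remark}

\section{Models for presentable $(\infty,2)$-categories}\label{sec:pres}

An $(\infty,2)$-category $\D$ is \emph{presentable} if $\D_0$ is presentable, its small colimits are conical, and $\D$ has tensors with all small $\infty$-categories. It then has cotensors and all small weighted colimits; see \cite{He} and \cite[\S5.9]{AHM}.

Write $\cc P(B)$ for the $\infty$-category of presheaves of spaces on $B$. The full subcategory $\square\subset\Cat$ contains the dense subcategory $\Delta$, so it is dense. Thus the nerve $N_\square:\Cat\to\cc P(\square)$ is fully faithful. We denote its left adjoint by $c_\square$.

Let $\C$ be a combinatorial ordered model category of level $1$ which has tensors with the objects of $\square$. By Proposition \ref{prop:tensors}, it has level $\infty$, and each $K\otimes-$ preserves cofibrations and trivial cofibrations. These functors preserve colimits, so they are left Quillen functors. Put $\cc U=\C_0[\W^{-1}]$. For $X$ cofibrant and $Y$ fibrant, define $T_{X,Y}\in\cc P(\square)$ by
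\[T_{X,Y}(K)=\colim_n\Map(K,\C(X^n,Y))=\colim_n\C_0(K\otimes X^n,Y).\]
The cosimplicial object $K\otimes X^\bullet$ is a resolution of $K\otimes X$. So Theorem \ref{thm:main}, applied to $\C_0$ and to $\C$, gives
\begin{equation}\label{eq:T}
T_{X,Y}(K)\simeq\cc U(K\otimes X,Y),\qquad c_\square T_{X,Y}\simeq\LL(X,Y).
\end{equation}

\begin{definition}
A \emph{Rezk model bicategory} is a combinatorial ordered model category of level $1$, with tensors by the objects of $\square$, such that every $T_{X,Y}$ is in the essential image of $N_\square$.
\end{definition}

\begin{theorem}\label{thm:presentable}
An $(\infty,2)$-category is presentable if and only if it is equivalent to $\C[\W^{-1}]$ for a Rezk model bicategory $\C$. One can take for $\C$ the category of simplicial presheaves of posets on a small category, with a left proper model structure.
\end{theorem}

\begin{proof}
Suppose first that $\C$ is a Rezk model bicategory. The $\infty$-category $\cc U$ is presentable \cite[1.3.4.22]{HA}. Under \eqref{eq:T}, the unit $T_{X,Y}\to N_\square c_\square T_{X,Y}$ has the components
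\[\cc U(K\otimes X,Y)\longrightarrow\LL_0(K\otimes X,Y)\longrightarrow\Map(K,\LL(X,Y)),\]
where the second map is induced by $K\to\C(X,K\otimes X)$. By hypothesis, this composite is an equivalence. Taking $K=[0]$ gives $\cc U\simeq\LL_0$. So the second map is an equivalence for every $K$, naturally in $X$ and $Y$.

The derived functor of $[m]\otimes-$ preserves colimits. Hence $\Map([m],\LL(-,Y))$ takes colimits to limits for all $m$, which says that the colimits of $\LL_0$ are conical. Replacing $K$ by $[m]\times K$ shows that $\LL(K\otimes X,Y)\to\LL(X,Y)^K$ is an equivalence. So $\LL$ has tensors with the objects of $\square$. Every small $\infty$-category is a small colimit of these, so $\LL$ has all tensors, and is presentable.

\smallskip

Conversely, let $\D$ be presentable. We proceed in three steps.

\smallskip
\noindent{\bf 1. Presheaves on an ordinary category.}
The $\infty$-category $\D_0$ has a small dense subcategory. That subcategory is a localization of a small ordinary category $B$, as is every small $\infty$-category \cite{BK}. We obtain a functor $u:B\to\D_0$ whose nerve $\D_0\to\cc P(B)$ is fully faithful. Consider
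\[R:\D\to\Fun(B^{op},\Cat),\qquad Rd=\D(u-,d).\]
It has a left adjoint $\Lambda$, given by weighted colimits, and $\Lambda$ preserves tensors.

On underlying $\infty$-categories, the composite of $R$ with the fully faithful pointwise nerve $N$ is
\[\D_0\xrightarrow{\ d\,\mapsto\,d^{[\bullet]}\ }\Fun(\Delta^{op},\D_0)\longrightarrow\Fun(\Delta^{op},\cc P(B)).\]
The first functor is fully faithful by Lemma \ref{lem:cot}, and the second by the choice of $u$. So $R$ is fully faithful on underlying $\infty$-categories.

\smallskip
\noindent{\bf 2. The model structure.}
Apply Lemma \ref{lem:orbit} to $\Pos^{B^{op}}$ and the objects $B(-,b)\times K$, with $b\in B$ and $K\in\square$. Since each $K$ is connected, these objects span a full subcategory isomorphic to $B\times\square$. We obtain a left proper combinatorial ordered model structure on $\C=\Pos^{(B\times\Delta)^{op}}$. The localization of $\C_0$ at its weak equivalences is the functor
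\[\C_0\to\cc P(B\times\square),\qquad X\mapsto\colim_nN_\square X_n.\]
The tensors of $\C$ are the products $K\times X$.

Define a functor of $(\infty,2)$-categories
\[\Phi:\ \C\subset\Fun((B\times\Delta)^{op},\Cat)\xrightarrow{\ \colim\ }\Fun(B^{op},\Cat)\xrightarrow{\ \Lambda\ }\D.\]
It preserves tensors with the objects of $\square$. Since $c_\square N_\square\simeq id$, its underlying functor is the localization above, followed by $\Lambda c_\square:\cc P(B\times\square)\to\D_0$.

By Step 1, the functor $\Lambda c_\square$ between presentable $\infty$-categories has a fully faithful right adjoint. So it is the reflective localization at a set of maps \cite[\S5.5.4]{HTT}. Replace the model structure on $\C$ by its left Bousfield localization at representatives of these maps \cite[Theorem 4.7]{Bar}. The new structure is left proper and combinatorial, with the same cofibrations. Its class $\W$ consists of the arrows inverted by $\Phi$, and $\Phi$ induces an equivalence $\cc U=\C_0[\W^{-1}]\simeq\D_0$.

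The functor $K\times-$ preserves colimits and the generating cofibrations. It preserves $\W$ because $\Phi(K\times X)\simeq K\otimes\Phi X$. Taking $K=[m]$ shows that $\C$ has level $\infty$.

\smallskip
\noindent{\bf 3. The hom $\infty$-categories.}
The induced functor $\bar\Phi:\LL\to\D$ is essentially surjective. Let $X$ be cofibrant and $Y$ fibrant. By \eqref{eq:T}, the functor $\LL(X,Y)\to\D(\Phi X,\Phi Y)$ is the transpose of a map
\[T_{X,Y}\longrightarrow N_\square\D(\Phi X,\Phi Y).\]
Since $\Phi$ preserves tensors, the component of this map at $K$ is the colimit over $n$ of the maps
\[\C_0(K\times X^n,Y)\longrightarrow\D_0(\Phi(K\times X^n),\Phi Y).\]
That colimit is the map $\cc U(K\times X,Y)\to\D_0(\Phi(K\times X),\Phi Y)$, which is an equivalence by Step 2. This proves that $\C$ is a Rezk model bicategory. Applying $c_\square$ shows that $\bar\Phi$ is fully faithful.
\end{proof}

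For $\D=\Cat$, Steps 2 and 3 apply with $B$ a point and $\Lambda$ the identity. Thus the $(\infty,2)$-category of $\infty$-categories is a localization of the 2-category of simplicial posets.

\begin{corollary}
Every small $(\infty,2)$-category is the localization of a small category enriched in posets at a set of arrows.
\end{corollary}

\begin{proof}
Embed the given $\cc B$ in $\Fun(\cc B^{op},\Cat)$, and write the latter as $\C[\W^{-1}]$ by Theorem \ref{thm:presentable}. Choose fibrant-cofibrant representatives of the objects of $\cc B$. Adjoin the terms of a resolution in $\C_{fc}$ of each of them, and repeat this countably many times. Corollary \ref{cor:tensors} applies to the resulting small full subcategory $\cc A$, and the essential image of $\cc A[\W^{-1}]$ is $\cc B$.
\end{proof}

We end by showing that, unlike in dimension one, being combinatorial is not enough.

\begin{proposition}\label{prop:nonpres}
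Give the category $\C$ of simplicial posets the model structure of Lemma \ref{lem:orbit} for $\square\subset\Pos$. It is a combinatorial model bicategory of level $\infty$ whose localization is not presentable. Moreover, there is no bound on the number of homotopies needed to write a 2-cell of $\HoC$.
\end{proposition}

\begin{proof}
The functors $K\times-$ preserve colimits and both generating sets, so $\C$ has level $\infty$. We have $\cc U\simeq\cc P(\square)$, where a fibrant object $Y$ corresponds to $T_{1,Y}$.

Let $I_n\in\cc P(\square)$ consist of $n$ copies of the representable on $[1]$, glued end to end. Choose $Y\in\C_{fc}$ with $T_{1,Y}\simeq\coprod_{n\ge1}I_n$. By \eqref{eq:T}, $\LL(1,Y)\simeq\coprod_{n\ge1}[n]$. Say that an arrow $i\to i'$ of $[n]$ has length $i'-i$. A morphism of $\C(1,Y)$ gives a point of $T_{1,Y}([1])$, so its image has length at most $1$. The class of a homotopy in the sense of \cite{DDS} is a composite of two 2-cells of $\C$ and an invertible 2-cell. So the arrow $0\to n$ needs at least $n/2$ homotopies.

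Suppose that $\LL$ has a conical coproduct $(z_n:1\to Z)_{n\ge1}$. We may assume that $Z\in\C_{fc}$ and that the $z_n$ are arrows of $\C$. There is then a morphism of $\LL(Z,Y)$ whose restriction along $z_n$ is the arrow $0\to n$ of $[n]$, for every $n$. By Corollary \ref{cor:presentation}, this morphism is a composite of invertible morphisms and of a finite number $r$ of morphisms of $\C(Z,Y)$. Restricting along $z_n$ gives $n\le r$ for all $n$, a contradiction.
\end{proof}

\appendix

\section{Transfer of model structure and cotensors}\label{sec:app}

\subsection{Transfer from presheaves}

The following is a version of the orbit model structures of \cite{DK2}. For an object $g$ and a simplicial set $S$, let $g\cdot S$ be the simplicial object with $\coprod_{S_n}g$ in degree $n$.

\begin{lemma}\label{lem:orbit}
Let $\mathbf A$ be a locally finitely presentable category. Let $\mathbf G$ be a small full subcategory of finitely presentable objects $g$ such that $\mathbf A(g,-)$ preserves coproducts. Define
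\[\nu:\mathbf A^{\Delta^{op}}\to\mathbf{sSet}^{\mathbf G^{op}},\qquad\nu(X)(g)=\mathbf A(g,X_\bullet),\]
and give its target the projective model structure. Then $\mathbf A^{\Delta^{op}}$ has a left proper combinatorial model structure whose weak equivalences and fibrations are created by $\nu$. It is generated by the maps $g\cdot\partial\Delta^n\to g\cdot\Delta^n$ and $g\cdot\Lambda^n_i\to g\cdot\Delta^n$. The functor $\nu$ is a right Quillen equivalence.
\end{lemma}

\begin{proof}
The left adjoint of $\nu$ sends $\mathbf G(-,g)\times S$ to $g\cdot S$. The functor $\nu$ preserves coproducts and filtered colimits, so the unit is invertible on these objects. For $S\subset S'$, a pushout of $g\cdot S\to g\cdot S'$ is obtained in each degree by adding a coproduct of copies of $g$. Hence $\nu$ preserves such pushouts.

It follows that $\nu$ sends relative cell complexes, for either generating set, to relative cell complexes for the corresponding projective generating set. It also preserves pushouts along them. In particular, the relative cell complexes for the second set are weak equivalences, and Kan's transfer theorem \cite[11.3.2]{Hir} gives the model structure. Left properness follows from that of simplicial presheaves, since cofibrations are retracts of relative cell complexes.

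Finally, the unit is invertible on cell complexes, and hence on all cofibrant objects. As $\nu$ creates the weak equivalences, the adjunction is a Quillen equivalence.
\end{proof}

\subsection{Recovering an object from its cotensors}

For $\D=\Cat$, the next lemma is the full faithfulness of the squares functor; see \cite{Ab} and \cite[\S2]{RS}. We reduce to that case, and include a proof of it for completeness.

\begin{lemma}\label{lem:cot}
If $\D$ has cotensors with all the $[n]$, then the functor $\D_0\to\Fun(\Delta^{op},\D_0)$ given by $d\mapsto d^{[\bullet]}$ is fully faithful.
\end{lemma}

\begin{proof}
The Yoneda embedding is fully faithful and preserves cotensors, so we may replace $\D$ by $\Fun(\D^{op},\Cat)$. The functor then has the left adjoint $Z_\bullet\mapsto\int^n[n]\times Z_n$, and the counit is computed pointwise. It thus suffices to show that $\int^n[n]\times E^{[n]}\to E$ is an equivalence for every $\infty$-category $E$.

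This functor is obtained by applying $c$ to $\int^n\Delta^n\times N(E^{[n]})\to NE$. The source of that map is the simplicial space $S$ with $S_m=\Map([m]\times[m],E)$. The map itself is restriction $\delta^*$ along the diagonal. The first projection $\pi$ gives a section $\pi^*$ of $\delta^*$. It remains to show that $\pi^*\delta^*$, which is induced by $(i,j)\mapsto(i,i)$, becomes equivalent to the identity under $c$.

Let $\phi\le\psi$ be endomorphisms of the cosimplicial poset $[\bullet]\times[\bullet]$. For $\tau:[m]\to[1]$, define
\[\chi_\tau(i,j)=\begin{cases}\phi(i,j)&\text{if }\tau(i)=0,\\ \psi(i,j)&\text{if }\tau(i)=1.\end{cases}\]
These maps are monotone, and are natural in $\tau\in\Delta_{/[1]}$. They define a map $S\times\Delta^1\to S$, and hence a transformation $c(\phi^*)\to c(\psi^*)$, naturally in $E$. Every object of $cS$ comes from a functor $[0]\to E$, and $cS$ is a point when $E=[0]$. By naturality in $E$, all components of the transformation are therefore invertible.

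Take $\phi(i,j)=(i,\min(i,j))$. It lies below both the identity and the map $(i,j)\mapsto(i,i)$. So $id\simeq c(\phi^*)\simeq c(\pi^*\delta^*)$.
\end{proof}

\end{document}
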